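\documentclass[hidelinks,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}

\newtheorem{teoprin}{Theorem}
\newtheorem{coroprin}{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\title{Orders of Growth Forced by Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much separation of orbits the topology imposes on a system with vanishing entropy. Correa and Pujals proved a polynomial version of Shub's entropy conjecture for the first homology group. We show that it fails in higher degree, in every regularity: for each $k$ there is a real-analytic diffeomorphism whose action on homology grows like $n^k$ and whose generalized entropy is at most $[n^3]$. We then show that, for geodesic flows in dimension three, the bound given by the fundamental group is rigid. The geodesic flow of a closed aspherical Riemannian $3$-manifold has generalized entropy $[n^2]$ if the metric is flat, and at least $[n^3]$ otherwise. In particular, flat metrics are the only minimizers of polynomial entropy on the three torus.
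\end{abstract}

\maketitle

\section{Introduction.}

A basic task in dynamics is to find out how much complexity is imposed by topology. For topological entropy there are two classical answers. The entropy of a $C^\infty$ map is at least the exponential growth rate of its action on homology, as Shub conjectured \cite{Sh74} and Yomdin proved \cite{Yo87}. The entropy of a geodesic flow is at least the exponential growth rate of balls in the universal cover \cite{Ma79}, and on hyperbolic manifolds the metrics of least entropy for a given volume are those of constant curvature \cite{Ka82}, \cite{BCG95}. None of this gives information when the topology grows polynomially. In this work we study what remains of both answers at that scale.

We begin by recalling the language introduced by Correa and Pujals in \cite{CP20}. Given two non-decreasing positive sequences, we write $[a(n)]\leq[b(n)]$ if $a(n)\leq Cb(n)$ for some constant $C$. The resulting classes are the orders of growth. If $f$ is a continuous map of a compact metric space, let $g_{f,\eps}(n)$ be the least number of dynamical balls of length $n$ and radius $\eps$ which cover the space. The \emph{generalized entropy} of $f$ is
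\[o(f)=\sup_{\eps>0}\,[g_{f,\eps}(n)],\]
the supremum being taken in the completion of the set of orders of growth. Thus $o(f)\leq[n^a]$ means that $g_{f,\eps}(n)\leq C_\eps n^a$ for every $\eps$, and $o(f)\geq [n^a]$ holds as soon as $g_{f,\eps}(n)\geq cn^a$ for one $\eps$ and some $c>0$. These inequalities imply the corresponding ones for the polynomial entropy of Marco \cite{Ma13},
\[h_{pol}(f)=\lim_{\eps\to0}\limsup_n\frac{\log g_{f,\eps}(n)}{\log n}.\]

Let $f$ be a homeomorphism of a closed manifold and $f_*$ its action on real homology. When the spectral radius $sp(f_*)$ is $1$, the norm $\|f_*^n\|$ grows like an integer power of $n$ and Shub's conjecture is empty. Correa and Pujals pointed out that a description of this case was missing. Its natural statement is
\begin{equation}\label{PolShub}
[\,\|f_*^n\|\,]\leq o(f).
\end{equation}
Following Manning \cite{Ma75}, they proved \eqref{PolShub} for the action on the first homology group \cite[Theorem 6]{CP20}. By Poincar\'e duality, this settles it on orientable manifolds of dimension at most three. In view of Yomdin's theorem, one would expect \eqref{PolShub} to hold in all degrees for $C^\infty$ diffeomorphisms, or at least for analytic ones. Our first theorem says that it does not, and that the failure can be arbitrarily large.

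\begin{teoprin}\label{Shub}
For every $k\geq1$ there exist a closed connected real-analytic manifold $M$ and a real-analytic diffeomorphism $f:M\to M$, acting trivially on the fundamental group, such that
\[[\,\|f_*^n\|\,]=[n^k]\qquad\text{and}\qquad o(f)\leq[n^3].\]
\end{teoprin}

Hence no unbounded function of the growth exponent of $f_*$ is a lower bound for polynomial entropy. Since volume growth dominates $\|f^n_*\|$, Yomdin's inequality between volume growth and entropy also has no polynomial counterpart. So lower bounds for polynomial volume growth, such as those of Frauenfelder, Labrousse and Schlenk \cite{FLS15}, cannot be transferred to polynomial entropy by a general theorem on smooth maps.

Let us compare this with the known counterexamples at the exponential scale, which must have low regularity. Pugh's homeomorphism \cite{Pu75} hides the dynamics at the two tips of a suspension, and we borrow that idea. A non-invertible $C^1$ counterexample was recently announced in \cite{OA26}. What makes an analytic example possible here is that a suspension can be swept out by gradient lines joining two degenerate critical points of a polynomial. We twist it by a group action which is invisible at those points. For automorphisms of compact K\"ahler manifolds, Cantat and Paris-Romaskevich \cite{CPR21} bounded polynomial entropy from above in terms of cohomology. Our example is not holomorphic and says nothing about that category.

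Theorem \ref{Shub} leaves the fundamental group as the main source of large lower bounds, and we now ask when such a bound is attained. Given a closed Riemannian manifold, we denote by $\phi$ the time one map of its geodesic flow on the unit tangent bundle. Labrousse \cite{La12} proved that $h_{pol}(\phi)\geq d-1$ if balls in the universal cover grow like $r^d$. Flat tori give equality. Bernard and Labrousse \cite{BL16} proved that on the two torus only flat metrics do. As far as we know, the corresponding question has remained open in every higher dimension. Our second theorem answers it in dimension three, with no assumption of integrability or genericity.

\begin{teoprin}\label{Flat}
Let $M$ be a closed connected aspherical $3$-manifold with a $C^\infty$ Riemannian metric. There are two possibilities:
\begin{itemize}
\item either the metric is flat and $o(\phi)=[n^2]$;
\item or the metric is not flat and $o(\phi)\geq[n^3]$.
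\end{itemize}
\end{teoprin}

\begin{coroprin}
A Riemannian metric on $\T^3$ is flat if and only if $h_{pol}(\phi)<3$. In that case $h_{pol}(\phi)=2$.
\end{coroprin}

The gap cannot be enlarged.

\begin{ex}
Let $\Sigma$ be a torus of revolution with polynomial entropy $2$ (see \cite{La12}) and let $M=\Sigma\times S^1$. A unit speed geodesic of $M$ is given by a unit speed geodesic of $\Sigma$, a starting point in $S^1$ and its angle with $\Sigma$. To follow it for time $n$ with fixed precision, it suffices to know the angle up to a small multiple of $1/n$. Therefore $h_{pol}(\phi)\leq 2+1$, and Theorem \ref{Flat} gives equality.
\end{ex}

Theorem \ref{Flat} strengthens, in dimension three, the theorem of Burago and Ivanov \cite{BI94} that tori without conjugate points are flat, and that theorem is an ingredient of the proof. Starting from it, we find an open set of cohomology classes whose Aubry sets avoid a fixed ball. If this open set is curved in the dual sphere of the stable norm, there are about $n^2$ minimizing loops which rarely visit the ball, and the times of their visits separate them. If it is planar, there are too few such loops. In that case we show that about $n^2$ shortest closed geodesics have no almost periods other than their true periods. This is the main new step.

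Several intermediate statements are known in some form, and we prove the versions we need. Lemma \ref{Sard} is the Sard theorem of Bates \cite{Ba93}, used as by Fathi, Figalli and Rifford \cite{FFR09}. Lemma \ref{Closed} is an instance of Bernard's semicontinuity theorem \cite{Be10}. Lemma \ref{Walls} is close to results of Burago, Ivanov and Kleiner \cite{BIK97} and of Massart \cite{Mas03}.

We conclude this introduction with what we have not proved. We do not know whether Theorem \ref{Flat} holds on $\T^d$ for $d\geq4$, with exponents $d-1$ and $d$. The main obstacle is Lemma \ref{Sard}, which fails in high dimension and finite regularity (see \cite{BIK97} and \cite{Mat04}). We also do not know whether \eqref{PolShub} holds for K\"ahler automorphisms, nor whether $o(f)\geq[n]$ whenever $\|f_*^n\|$ is unbounded.

The article is organized as follows. In section \ref{SecShub} we prove Theorem \ref{Shub}. In section \ref{SecAubry} we reduce Theorem \ref{Flat} to the torus and study its Aubry sets. In section \ref{SecCount} we count geodesics and finish the proof. The two proofs are independent.

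\section{A hidden twist - proof of Theorem \ref{Shub}.}\label{SecShub}

\subsection{The manifold and the map.}

Let $\Hq$ be the quaternions, $S^3$ the unit quaternions and $G=(S^3)^k$. For $x=(x_0,\dots,x_k)\in\Hq^{k+1}$ and $t\in\R$, define
\[P(x,t)=\sum_{j=0}^k\left(|x_j|^2+t^2-1\right)^2+\frac14\left(t-\frac{t^3}{3}\right)\]
and
\[Y=\left\{(x,t,s)\in\Hq^{k+1}\times\R\times\R:\ P(x,t)+s^2=\tfrac12\right\}.\]
The group $G$ acts isometrically on $Y$ by
\[\theta\cdot(x,t,s)=(x_0,\theta_1x_1,\dots,\theta_kx_k,t,s).\]

\begin{lema}\label{LemY}
$Y$ is a closed connected real-analytic manifold. The function $s$ has exactly four critical points $p_1,\dots,p_4$ on $Y$, and $G$ fixes all of them. At points of $Y$ with $|t|\leq 1/4$, no $x_j$ vanishes.
\end{lema}

\begin{proof}
Write $u_j=|x_j|^2+t^2-1$. At a critical point of $P$ we have $u_jx_j=0$ for all $j$. If $t=\pm1$ this forces $x=0$, and we find two critical points, with values $\pm1/6$. If $t\neq\pm1$ and exactly $i$ of the $x_j$ vanish, then
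\[0=\partial_tP=(1-t^2)\left(\tfrac14-4it\right).\]
So $i\geq1$ and $t=1/(16i)$, which gives $P\geq(255/256)^2>1/2$.

Since $P$ is proper and bounded below, and $1/2$ is a regular value, $Y$ is a closed analytic hypersurface. The critical points of $s$ on $Y$ are the points where $\nabla P=0$. There are four of them and they have $x=0$.

Each component of $N=\{P\leq1/2\}$ contains a critical point of $P$. Both critical points lie in the connected set $\{u_0=\dots=u_k=0\}$, on which $|P|\leq1/6$. Hence $N$ is connected, and so is $Y$, which consists of two graphs over $N$ meeting over $\partial N$. Finally, if $|t|\leq1/4$ and $x_j=0$, then $P\geq(15/16)^2-1/16>1/2$.
\end{proof}

Let $\xi^\tau$ be the flow of $-\nabla s$ on $Y$ for the induced metric. It is analytic and commutes with $G$. We define $M=G\times Y$, with the maximum of the two distances, and
\[f(\theta,y)=(\theta,\theta\cdot\xi^1(y)).\]
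This is a real-analytic diffeomorphism, and $f^n(\theta,y)=(\theta,\theta^n\cdot\xi^n(y))$.

\subsection{Upper bound for \texorpdfstring{$o(f)$}{o(f)}.}

Fix $\eps>0$ such that the closed balls $B(p_i,\eps)$ are disjoint.

\begin{lema}\label{LemGaps}
There exists $L$ with the following property. For every $y\in Y$ there are disjoint, possibly empty, intervals $J_1,\dots,J_4\subset\R$ such that $\xi^\tau(y)\in B(p_i,\eps)$ for $\tau\in J_i$, and the complement of their union consists of at most three intervals of total length at most $L$.
\end{lema}

\begin{proof}
On the annuli $\eps/2\leq d(\cdot,p_i)\leq\eps$ we have $|\nabla s|\geq\kappa>0$. A trajectory which crosses one of them loses at least $\kappa\eps/2$ in height. Choose $\delta<\eps/2$ such that $s$ oscillates less than $\kappa\eps/2$ on each $B(p_i,\delta)$. Then a trajectory stays in $B(p_i,\eps)$ between any two visits to $B(p_i,\delta)$.

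Let $J_i$ be the convex hull of the times of these visits. Outside the four $\delta$-balls, $|\nabla s|$ is bounded below, so the total time spent there is bounded by a constant $L$. In particular, the complement of $\bigcup J_i$ has no unbounded component, and therefore it has at most three components.
\end{proof}

\begin{prop}
$o(f)\leq[n^3]$.
\end{prop}

\begin{proof}
To $(\theta,y)$ we associate a word $\omega_0\dots\omega_n$, where $\omega_m=i$ if $m\in J_i$ and $\omega_m=0$ if $m$ belongs to no $J_i$. The word is determined by the order of the intervals $J_i$, the positions of the three gaps relative to $\{0,\dots,n\}$, and the number of integers in each gap. So there are at most $Cn^3$ words, where $C$ depends on $L$. A word has at most three maximal blocks of zeros, each of length at most $L+3$.

Choose a finite partition $\mathcal Q$ of $M$ such that $f^m(Q)$ has diameter at most $\eps$ for all $Q\in\mathcal Q$ and $0\leq m\leq L+3$. We record the word, the atom containing $(\theta,y)$, and the atom containing $f^m(\theta,y)$ at the first place $m$ of each block of zeros. There are at most $C(\#\mathcal Q)^4n^3$ records.

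Consider two points with the same record. Their $G$-coordinates are $\eps$-close and do not move. If $\omega_m=0$, their $m$-th iterates are $\eps$-close by the choice of $\mathcal Q$. If $\omega_m=i$, the $Y$-coordinates of both iterates lie in $B(p_i,\eps)$, because $G$ acts by isometries fixing $p_i$. Therefore $g_{f,2\eps}(n)\leq C(\#\mathcal Q)^4n^3$.
\end{proof}

\subsection{The action on homology.}

The flow gives an isotopy from $f$ to $F(\theta,y)=(\theta,\theta\cdot y)$, which fixes the point $(1,p_1)$. The map $F$ is the identity on $\{1\}\times Y$ and $G$ is simply connected. Hence $f$ acts trivially on the fundamental group.

The iterate $F^n$ is the composition of $(\theta,y)\mapsto(\theta,\theta^n,y)$ with the fixed map $(\theta,\theta',y)\mapsto(\theta,\theta'\cdot y)$. The $n$-th power map of $S^3$ has degree $n$. By the K\"unneth formula, the entries of $f_*^n$ are polynomials in $n$ of degree at most $k$. So $\|f_*^n\|\leq Cn^k$.

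For the lower bound, let $\sigma$ be a volume form on $S^3$ of total mass one. Let $\sigma_j$ be its pullback by $x_j/|x_j|$, and let $\chi$ be a smooth function supported in $(-1/4,1/4)$ with integral one. By Lemma \ref{LemY},
\[\alpha=\chi(t)\,dt\wedge\sigma_0\wedge\dots\wedge\sigma_k\]
is a smooth closed form on $M$. Let $S^4=\{(z,t)\in\Hq\times\R:|z|^2+t^2=1\}$, and consider the Lipschitz cycle $\iota:G\times S^4\to M$ given by
\[\iota(\theta,z,t)=\Big(\theta,\ (z,|z|,\dots,|z|),\ t,\ \sqrt{\tfrac12-\tfrac14(t-t^3/3)}\,\Big).\]Along $F^n\circ\iota$ we have $x_0=z$ and $x_j=|z|\,\theta_j^n$ for $j\geq1$. Therefore
\[\int_{G\times S^4}(F^n\circ\iota)^*\alpha=\pm\int\chi\,dt\cdot\int_{S^3}\sigma\cdot\prod_{j=1}^k\deg(\theta_j\mapsto\theta_j^n)=\pm n^k.\]
Thus $\|f_*^n\|\geq cn^k$, and Theorem \ref{Shub} is proved. \qed

\section{Aubry sets on the three torus.}\label{SecAubry}

All geodesics have unit speed. We write $C$ and $c_*$ for positive constants which may change from line to line and never depend on the time parameter $T$.

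\subsection{Reduction to the torus.}

We take $\eps$ smaller than a tenth of the injectivity radius of $M$. A \emph{$(T,\eps)$-bunch} is a set of geodesics $\R\to M$, any two of which satisfy $d(\gamma(t),\tilde\gamma(t))\leq\eps$ for all $t\in[0,T]$. By continuity, lifts of two such geodesics to a covering space which are $\eps$-close at one time in $[0,T]$ are $\eps$-close throughout $[0,T]$.

Let $N(T,\eps)$ be the least number of bunches which cover all geodesics. A dynamical ball of $\phi$ of length $n$ and small radius is an $(n,\eps)$-bunch. So, in order to prove $o(\phi)\geq[n^a]$, it is enough to find $\eps$ such that
\[N(CT,\eps)\geq c_*T^a\quad\text{for all large integers }T.\]

We recall the argument of \cite{Ma79} and \cite{La12}. Fix a point in the universal cover and join it by a minimizing geodesic to each of its translates at distance at most $T$. The geodesics in one bunch end within $\eps$ of a single segment of length $T$, so they account for at most $CT$ translates. Hence, if $\pi_1(M)$ grows at least like $T^{a+1}$, then $o(\phi)\geq[n^a]$.

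By geometrization (see \cite{AFW15}), a closed aspherical $3$-manifold is either finitely covered by $\T^3$, or its fundamental group has at least quartic growth. In the second case no metric is flat, and $o(\phi)\geq[n^3]$. In the first case $o(\phi)\geq[n^2]$.

On a flat torus, an orbit of length $n$ is determined up to $\eps$ by its starting point up to $\eps/2$ and its direction up to $\eps/2n$. So $o(\phi)\leq[n^2]$ for flat tori and for their quotients. Finally, a bunch lifts to $D$ bunches in a covering of degree $D$, so a lower bound for $N$ on a finite cover gives the same bound on $M$.

It remains to prove the following.

\begin{prop}\label{Main}
If a smooth metric on $\T^3=\R^3/\Z^3$ is not flat, then for some $\eps>0$ we have $N(CT,\eps)\geq c_*T^3$ for all large $T$.
\end{prop}

\subsection{Known facts about periodic metrics.}

From now on we work with the lifted metric on $\R^3$ and its distance $d$. The stable norm is the norm on $\R^3$ with $\|h\|=\lim_j d(0,jh)/j$ for $h\in\Z^3$. By a theorem of Burago \cite{Bu92},
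\begin{equation}\label{Burago}
\big|\,d(x,y)-\|y-x\|\,\big|\leq C_0\quad\text{for all }x,y\in\R^3.
\end{equation}

Let $S$ be the unit sphere of the dual norm. A \emph{subsolution of class} $c\in S$ is a function $w:\R^3\to\R$ which is $1$-Lipschitz for $d$ and satisfies $w(x+h)=w(x)+c(h)$ for $h\in\Z^3$. We say that a $1$-Lipschitz function $w$ \emph{calibrates} a geodesic $\gamma:\R\to\R^3$ if $w(\gamma(t))-w(\gamma(0))=t$ for all $t$. Such a geodesic is minimizing.

We use the following statement of weak KAM theory, from Fathi and Siconolfi \cite{FS04}. For each $c\in S$ there is a non-empty, closed, $\Z^3$-invariant set $\Au_c\subset\R^3$, the Aubry set, such that:
\begin{itemize}
\item[(A1)] $\Au_c$ is a union of geodesics which are calibrated by every subsolution of class $c$. We call them the Aubry geodesics of class $c$.
\item[(A2)] There is a $C^1$ subsolution $w$ of class $c$ with $|dw|<1$ outside $\Au_c$.
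\end{itemize}

We also use the theorem of Burago and Ivanov \cite{BI94}: a Riemannian torus without conjugate points is flat.

\begin{lema}\label{Contact}
Suppose that $w$ calibrates $\gamma$, and let $a=\gamma(0)$. Then $w$ is differentiable at $a$ and $\nabla w(a)=\dot\gamma(0)$. If $w'$ also calibrates $\gamma$, then $v=w-w'$ satisfies $|v(y)-v(a)|\leq C|y-a|^2$ for all $y$, where $C$ depends only on the metric.
\end{lema}

\begin{proof}
Fix $r$ smaller than the injectivity radius. Then
\[r-d(y,\gamma(r))\leq w(y)-w(a)\leq d(\gamma(-r),y)-r.\]
On a ball of uniform size about $a$, both bounds are smooth with uniformly bounded second derivatives. Both vanish at $a$ and have gradient $\dot\gamma(0)$ there. The same bounds apply to $w'$. Outside that ball we use that $v$ is $2$-Lipschitz.
\end{proof}

Let us say that $w$ is \emph{foliated} if every point lies on a geodesic calibrated by $w$. Limits of calibrated geodesics are calibrated, and by Lemma \ref{Contact} the direction of such a geodesic at a point is determined by $w$. It follows that a foliated function is $C^1$. It also follows that if foliated functions $w_j$ converge locally uniformly to $w$, then $w$ is foliated and $\nabla w_j\to\nabla w$ locally uniformly.

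\subsection{A Sard lemma.}

\begin{lema}\label{Sard}
Let $w_0,\dots,w_p$ be $1$-Lipschitz functions which calibrate all Aubry geodesics of class $c$. If $v=\sum a_iw_i$ with $\sum a_i=0$, then $v(\Au_c)$ has Lebesgue measure zero.
\end{lema}

\begin{proof}
The function $v$ is constant along Aubry geodesics. Each of them is unbounded, so it meets one of the countably many planes $\{x_i=j\}$, $j\in\Z$. It is then enough to show that $v(K)$ is null, where $K$ is the intersection of $\Au_c$ with a unit square in such a plane. By Lemma \ref{Contact},
\[|v(a)-v(b)|\leq C|a-b|^2\quad\text{for }a,b\in K.\]
In particular, subsets of $K$ with zero area have null image, and we only need to consider the density points of $K$.

Fix an integer $m$. If $a$ is a density point and $r$ is small, every point of the disc $B(a,r)$ is within $r/m$ of $K$. So any $b\in K\cap B(a,r)$ is joined to $a$ by a chain in $K$ with $m$ steps of size at most $3r/m$. This gives $|v(b)-v(a)|\leq 9Cr^2/m$. By the Vitali covering lemma, the density points can be covered by such discs $B(a_j,r_j)$ with $r_j\leq 1$ and the discs $B(a_j,r_j/5)$ disjoint. Then $\sum r_j^2$ is bounded independently of $m$, so the image has measure $O(1/m)$. We let $m\to\infty$.
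\end{proof}

\subsection{An open set of classes which avoid a ball.}

Let $\mathcal D=\{c\in S:\Au_c=\R^3\}$. If $c\in\mathcal D$, all subsolutions of class $c$ are foliated and have the same gradient, which we call $X_c$.

\begin{lema}\label{Closed}
The set $\mathcal D$ is closed, and $X_c$ depends continuously on $c\in\mathcal D$.
\end{lema}

\begin{proof}
Let $c_j\in\mathcal D$ converge to $c$, and let $w_j$ be subsolutions of class $c_j$ with $w_j(0)=0$. Passing to a subsequence, $w_j$ converges to a foliated subsolution $w$ of class $c$, and $X_{c_j}\to X=\nabla w$ uniformly. Both assertions will follow once we show that $c\in\mathcal D$.

Suppose not. Take $w'$ of class $c$ as in (A2), and let $v=w-w'$. This function is $C^1$ and periodic, and outside $\Au_c$ it satisfies
\[dv(X)=1-dw'(X)>0.\]
So $v$ is not constant. By Lemma \ref{Sard}, $v(\Au_c)$ is a compact null set. Hence the range of $v$ contains a non-trivial closed interval $J$ disjoint from $v(\Au_c)$. By compactness, there are $\kappa>0$ and a large $j$ such that $dv(X_{c_j})\geq\kappa$ on $v^{-1}(J)$.

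Take a smooth non-constant function $\chi$ with $\chi'\geq0$ supported in $J$, and let $\tilde w=w_j-\delta\,\chi\circ v$. Then
\[|d\tilde w|^2\leq1-\delta\chi'(v)\big(2\kappa-\delta\chi'(v)|dv|^2\big).\]
For small $\delta>0$, $\tilde w$ is a $C^1$ subsolution of class $c_j$ with $|d\tilde w|<1$ at some point. It cannot calibrate a geodesic through that point. This contradicts $c_j\in\mathcal D$.
\end{proof}

\begin{prop}\label{OpenSet}
Suppose that the metric is not flat. There exist a non-empty connected open set $U\subset S$, a ball $V=B(x_0,r)$ and $\eta>0$ with the following property. If $c\in U$ and $\gamma$ is a geodesic segment of length $\ell$ from a point $x$ to $x+h$, with $h\in\Z^3$, then
\begin{equation}\label{Excess}
\eta\,\big|\{t:\gamma(t)\in V+\Z^3\}\big|\leq\ell-c(h).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\mathcal D=S$. For each $x$, the map $c\mapsto X_c(x)$ from $S$ to the unit tangent sphere at $x$ is continuous. It is odd, because $-w$ is a subsolution of class $-c$ whenever $w$ is one of class $c$. By Borsuk's theorem it has odd degree, so it is onto. Then every geodesic is minimizing and there are no conjugate points. By the theorem of Burago and Ivanov, the metric is flat.

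Therefore $S\setminus\mathcal D$ is a non-empty open set. For a small convex ball $V$ and $\eta>0$, let $E(V,\eta)$ be the set of classes which have a subsolution that is $(1-\eta)$-Lipschitz on $V$. These sets are closed, and by (A2) countably many of them cover $S\setminus\mathcal D$. By Baire's theorem one of them contains a non-empty connected open set $U$.

Let $w$ be the corresponding subsolution for $c\in U$. The derivative of $w\circ\gamma$ is almost everywhere at most $1$, and at most $1-\eta$ while $\gamma$ is in $V+\Z^3$. Integrating gives \eqref{Excess}.
\end{proof}

\section{Counting geodesics - proof of Theorem \ref{Flat}.}\label{SecCount}

In this section we prove Proposition \ref{Main}. We take $U$, $V$ and $\eta$ from Proposition \ref{OpenSet} and define the set of directions dual to $U$,
\[\Gamma=\{\rho\in\R^3:\ \|\rho\|=1\text{ and }c(\rho)=1\text{ for some }c\in U\}.\]
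For each $c$, the set of unit vectors with $c(\rho)=1$ is non-empty, compact and convex, and it depends upper semicontinuously on $c$. Since $U$ is connected, so is $\Gamma$. We distinguish two cases.

\subsection{The case where \texorpdfstring{$\Gamma$}{Gamma} has more than one point.}

Let $\kappa$ be such that every point is within $\kappa$ of $\Z^3$ in the stable norm. For $R\in[3T,4T]$, the set $R\Gamma$ is connected and has diameter at least $c_*T$. So it contains at least $c_*T$ points at mutual distance at least $3\kappa$. We let $R$ run over the multiples of $3\kappa$ in $[3T,4T]$ and replace each of these points by a nearest lattice point. This gives a set $H\subset\Z^3$ with $\#H\geq c_*T^2$.

For $h\in H$, let $\ell_h=d(x_0,x_0+h)$. By \eqref{Burago}, for large $T$ we have
\[2T\leq\ell_h\leq5T\qquad\text{and}\qquad\ell_h-c(h)\leq2\kappa+C_0\ \text{ for some }c\in U.\]
For $h\in H$ and $a\in\{0,\dots,T\}$, choose a geodesic $\gamma_{h,a}$ with $\gamma_{h,a}(a)=x_0$ and $\gamma_{h,a}(a+\ell_h)=x_0+h$. We call $a$ its \emph{start} and $a+\ell_h$ its \emph{end}.

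Fix a small $\eps\leq r/2$ with $\eps<1$. A \emph{visit} of $\gamma_{h,a}$ is a time between its start and its end at which it is within $\eps$ of $x_0+\Z^3$. The geodesic lies in $V+\Z^3$ at all times closer than $\eps$ to a visit. By \eqref{Excess}, the visits can be covered by $B$ intervals of length $\eps$, where $B$ does not depend on $T$, $h$ or $a$.

\begin{lema}
A $(6T,\eps)$-bunch contains $\gamma_{h,a}$ for at most $B^2$ pairs $(h,a)$.
\end{lema}

\begin{proof}
All starts lie in $[0,T]$ and all ends lie in $[2T,6T]$. The start of any member of the bunch is therefore a visit of the member with the earliest start. So the starts, which are integers, take at most $B$ values. Likewise, the end of any member is a visit of the member with the latest end. So the ends are covered by $B$ intervals of length $\eps$.

If $\gamma_{h,a}$ and $\gamma_{\tilde h,a}$ are in the bunch, they coincide at time $a$ and so stay $\eps$-close in $\R^3$. If moreover their ends differ by at most $\eps$, then $d(x_0+h,x_0+\tilde h)\leq2\eps$, and hence $h=\tilde h$.
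\end{proof}

Consequently $N(6T,\eps)\geq T\,\#H/B^2\geq c_*T^3$, which proves Proposition \ref{Main} in this case.

\subsection{The case where \texorpdfstring{$\Gamma$}{Gamma} is a point: two invisible coordinates.}

Suppose now that $\Gamma=\{\rho\}$. Then $U$ is an open subset of the affine plane $\{c:c(\rho)=1\}$. We fix $c_0\in U$ and write $\Au=\Au_{c_0}$.

\begin{lema}\label{Walls}
After a change of basis of $\Z^3$, the vector $\rho$ is a positive multiple of $e_3$, and there are $C^1$ functions $\psi_1,\psi_2:\R^3\to\R$ such that
\begin{itemize}
\item $\psi_i(x+h)=\psi_i(x)+h_i$ for $h\in\Z^3$;
\item $d\psi_i=0$ on a neighborhood of $\Au$.
\end{itemize}
\end{lema}

\begin{proof}
Choose $c_1,c_2\in U$ such that $c_0,c_1,c_2$ is a basis of $(\R^3)^*$ and $2c_0-c_i\in U$. Let $w_i$ be a $C^1$ subsolution of class $c_i$, for $i=0,1,2$. The average of $w_i$ with a subsolution of class $2c_0-c_i$ is a subsolution of class $c_0$, so it calibrates the Aubry geodesics of that class. Since both terms are $1$-Lipschitz, $w_i$ calibrates them too.

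Define $\Psi:\R^3\to\R^3$ by $c_i(\Psi(x))=w_i(x)$ for $i=0,1,2$. Then $\Psi(x+h)=\Psi(x)+h$. Since $c_i(\rho)=1$, along each Aubry geodesic we have
\[\Psi(\gamma(t))=\Psi(\gamma(0))+t\rho.\]
So $Z=\Psi(\Au)$ is non-empty, closed, and invariant under the closure of the group $\R\rho+\Z^3$.

A linear form $\lambda$ with $\lambda(\rho)=0$ is a combination of $c_1-c_0$ and $c_2-c_0$. Thus $\lambda\circ\Psi$ is a combination of $w_1-w_0$ and $w_2-w_0$, and $\lambda(Z)$ is null by Lemma \ref{Sard}. If the line $\R\rho$ were not rational, the closure of $\R\rho+\Z^3$ would contain a plane, and $\lambda(Z)$ would be $\R$ for some such $\lambda$. Hence the line is rational, and we can take $\rho$ to be a positive multiple of $e_3$.

For $i=1,2$, the set $\Psi_i(\Au)\subset\R$ is null and $\Z$-invariant. It is also closed, because $\Psi_i$ induces a continuous map $\T^3\to\R/\Z$. Choose a smooth function $\chi_i$ with $\chi_i(s+1)=\chi_i(s)+1$ whose derivative vanishes near this set, and let $\psi_i=\chi_i\circ\Psi_i$.
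\end{proof}

Fix $r_0>0$ such that $d\psi_1$ and $d\psi_2$ vanish on the $2r_0$-neighborhood of $\Au$, and let $K=\{x:d(x,\Au)\geq r_0\}$. Then
\begin{equation}\label{Const}
\psi_i(y)=\psi_i(x)\quad\text{whenever }x\notin K\text{ and }d(x,y)\leq r_0.
\end{equation}

Let $m=\lfloor\sqrt T\rfloor$, and now let
\[H=\{h\in\Z^3:\ m/2\leq h_1,h_2\leq m,\ \gcd(h_1,h_2)=1,\ T\leq h_3\leq2T\}.\]
For large $T$ we have $\#H\geq c_*m^2T\geq c_*T^2$. For $h\in H$, let $\gamma_h$ be a lift of a shortest closed geodesic in the free homotopy class $h$, and let $\ell_h$ be its length. Thus $\gamma_h(t+\ell_h)=\gamma_h(t)+h$. By \eqref{Burago} we have $\|h\|\leq\ell_h\leq\|h\|+C_0$. Since $c_0(e_3)=\|e_3\|$, it follows that
\[c_*T\leq\ell_h\leq CT\qquad\text{and}\qquad\ell_h-c_0(h)\leq Cm.\]
The subsolution of class $c_0$ given by (A2) satisfies $|dw|\leq1-\eta_0$ on $K$, for some $\eta_0>0$. Integrating $dw$ over one period, we obtain
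\begin{equation}\label{Time}
\big|\{t\in[0,\ell_h]:\gamma_h(t)\in K\}\big|\leq Cm.
\end{equation}

\subsection{Absence of almost periods.}

On a flat torus, a closed geodesic of length $T$ has on the order of $T$ almost periods, and this is why many closed geodesics share a bunch. The next lemma shows that the geodesics $\gamma_h$ behave in the opposite way.

\begin{lema}\label{Almost}
There exists $\eps>0$ such that the following holds for all large $T$ and all $h\in H$. Suppose that $\tau\in\R$ and $b\in\Z^3$ satisfy
\[d\big(\gamma_h(t+\tau),\gamma_h(t)+b\big)\leq\eps\]
for all $t$ in some interval of length $\ell_h$. Then there is $j\in\Z$ such that $b=jh$ and $|\tau-j\ell_h|<1$.
\end{lema}

\begin{proof}
Write $\gamma=\gamma_h$ and $\ell=\ell_h$, and take $\eps\leq r_0$. In this proof the constants do not depend on $\eps$. By periodicity, the hypothesis holds for all $t$. For $i=1,2$ we have the identity
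\[\int_0^\ell\big(\psi_i(\gamma(t+\tau))-\psi_i(\gamma(t))\big)\,dt=\tau h_i,\]
since both sides vanish at $\tau=0$ and have derivative $h_i$ with respect to $\tau$.

By \eqref{Const}, the integrand is exactly $b_i$ when $\gamma(t)\notin K$. At the remaining times it differs from $b_i$ by at most $C\eps$. From \eqref{Time} we deduce that
\begin{equation}\label{Key}
|\tau h_i-\ell b_i|\leq C\eps m\qquad(i=1,2).
\end{equation}
Eliminating $\tau$ gives
\[\ell\,|b_1h_2-b_2h_1|\leq C\eps m^2\leq C\eps T.\]
Since $\ell\geq c_*T$, for small $\eps$ the integer $b_1h_2-b_2h_1$ vanishes. As $h_1$ and $h_2$ are coprime, $(b_1,b_2)=j(h_1,h_2)$ for some $j\in\Z$.

Now \eqref{Key} and $h_1\geq m/2$ give $|\tau-j\ell|\leq C\eps$. Finally,
\[d\big(\gamma(0)+jh,\gamma(0)+b\big)\leq d\big(\gamma(j\ell),\gamma(\tau)\big)+\eps\leq C\eps,\]
which forces $b=jh$ when $\eps$ is small.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{Main}]
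Consider the geodesics $t\mapsto\gamma_h(t+a)$, where $h\in H$ and $a$ is an integer with $0\leq a\leq\ell_h-1$. There are at least $c_*T^3$ pairs $(h,a)$. Let $\ell^*=\max_H\ell_h\leq CT$, and take $\eps$ from Lemma \ref{Almost}. We claim that different pairs never lie in the same $(2\ell^*,\eps/2)$-bunch.

Suppose that $(h,a)$ and $(\tilde h,\tilde a)$ lie in one bunch. Then for some $b\in\Z^3$,
\begin{equation}\label{Close}
d\big(\gamma_h(t+a),\gamma_{\tilde h}(t+\tilde a)+b\big)\leq\eps/2\quad\text{for }0\leq t\leq2\ell^*.
\end{equation}
Using this at the times $t$ and $t+\ell_{\tilde h}$, we obtain
\[d\big(\gamma_h(t+a+\ell_{\tilde h}),\gamma_h(t+a)+\tilde h\big)\leq\eps\quad\text{for }0\leq t\leq\ell_h.\]
By Lemma \ref{Almost}, $\tilde h$ is an integer multiple of $h$. Its first two coordinates are positive and coprime, so $\tilde h=h$.

Now \eqref{Close} allows us to apply Lemma \ref{Almost} with $\tau=a-\tilde a$. It gives $|a-\tilde a-j\ell_h|<1$ for some $j\in\Z$. Since $|a-\tilde a|\leq\ell_h-1$, we get $j=0$ and then $a=\tilde a$. This proves the claim.

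Therefore $N(CT,\eps/2)\geq c_*T^3$. This finishes the proof of Proposition \ref{Main} and of Theorem \ref{Flat}.
\end{proof}

\end{document}
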